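\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\mean}{\mathsf m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Posterior sampling for $\mathbb Z_2$ synchronization]{A Short Proof of Efficient Posterior Sampling for $\mathbb Z_2$ Synchronization}
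\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $\bbZ_2$ synchronization one observes $\bY=\frac{\lambda}{\sqrt n}\theta\theta^\top+\bZ$, with $\theta$ a random sign vector and $\bZ$ a Gaussian Wigner matrix. Li recently showed that, for every fixed $\lambda>1$, the posterior can be sampled in polynomial time with vanishing expected total-variation error. We give a short, self-contained proof, with error $O(1/n)$. The sampler is a backtracking walk on prefixes, which needs partition functions only up to polynomial factors. We estimate these by $O(\log n)$ steps of a message-passing iteration in which the unknown overlaps with $\theta$ are guessed, and we verify the estimate by a conditional second moment. The proof uses no TAP convexity, state-evolution theorem, overlap concentration or cavity expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
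\tableofcontents

\section{Introduction and main results}

The $\bbZ_2$ synchronization model is the simplest spiked random matrix with a discrete signal. The observation is
\begin{equation}\label{eq:model}
 \bY=\frac{\lambda}{\sqrt n}\theta\theta^\top+\bZ .
\end{equation}
Here $\theta$ is uniform on $\{-1,1\}^n$ and $\bZ$ is an independent GOE matrix: it is symmetric, with independent $\cN(0,1)$ entries above the diagonal and $\cN(0,2)$ entries on it. Nontrivial estimation of $\theta\theta^\top$ becomes possible at $\lambda=1$, and approximate message passing (AMP) attains the optimal asymptotic error above this threshold \cite{DAM17,CFM23}. The posterior is the Ising measure
\[
 \mu_{\bY}(x)\propto\exp\Big(\frac{\lambda}{2\sqrt n}\ip{x}{\bY x}\Big),\qquad x\in\{-1,1\}^n .
\]
We give a new proof of the following theorem. It is due to Li \cite[Theorem~1.1]{Li26}, with $o(1)$ in place of $O_\lambda(1/n)$.

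\begin{thm}\label{thm:main}
Algorithm~\ref{alg:main} is a randomized algorithm with input $(\bY,\lambda)$. For every fixed $\lambda>1$ it runs in time $n^{O_\lambda(1)}$, and the conditional law $\widehat\mu(\cdot\mid\bY)$ of its output satisfies
\[
 \E_{\bY}\|\widehat\mu(\cdot\mid\bY)-\mu_{\bY}\|_{\TV}=O_\lambda(1/n).
\]
In particular, this distance tends to zero in probability.
\end{thm}

As in \cite{Li26}, no side information or tuning parameter is supplied, and time is measured in bit operations. The exponent of the running time is large and diverges as $\lambda\downarrow1$.

The proof in \cite{Li26} approximates successive conditional marginals to within $O(n^{-1/2})$. This precision requires the local convexity of the TAP free energy and the AMP theory of \cite{CFM23,Cel24}, the overlap concentration and cavity identities of \cite{EKJ17}, and further arguments that make these results uniform along a revealing path. Our sampler tolerates polynomial errors, and this removes the need for all of them. Apart from basic facts about Brownian motion, we quote only Hoeffding's lemma and Gaussian concentration.

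\subsection{Proof strategy}

Put $b=\lambda/\sqrt n$. The algorithm draws $T=O_\lambda(\log n)$ independent vectors $\xi_1,\dots,\xi_T\sim\cN(0,I_n)$, and we treat $\omega=(\bY,\xi_1,\dots,\xi_T)$ as the data. Let $\bbP$ be the joint law of $(\theta,\omega)$ under \eqref{eq:model}, and let $\bbP_0$ be the law of $\omega$ when $\bY=\bZ$. Given $\theta=x$, the density of $\omega$ with respect to $\bbP_0$ is
\[
 L_x=\exp\Big(\frac b2\ip{x}{\bY x}-\frac{b^2}4\|x\|^4\Big).
\]
For a \emph{prefix} $v\in\{-1,1\}^k$, write $|v|=k$, let $\pi_v$ be the uniform law on its extensions in $\{-1,1\}^n$, and put $L_v=\sum_x\pi_v(x)L_x$. Let $\bbP_v$ be $\bbP$ conditioned on $\theta$ extending $v$. With $L$ denoting $L_v$ for the empty prefix, the posterior mass of the extensions of $v$ is
\begin{equation}\label{eq:prefixmass}
 \mu_{\bY}(v)=2^{-|v|}L_v/L .
\end{equation}
The main step is to estimate $L_v$.

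\begin{prop}[Likelihood estimates]\label{prop:main}
Fix $\lambda>1$. There are $k_0=O_\lambda(\log n)$ and $M=n^{O_\lambda(1)}$ such that the following holds for all large $n$. For each prefix $v$ with $k_0\le|v|<n$ there is a positive function $\widehat L_v$ of $\omega$, computable in time $n^{O_\lambda(1)}$ from $(\omega,v,\lambda)$, such that
\[
 \E_0\widehat L_v=1,\qquad \bbP_v\big(\widehat L_v<L_v/M\big)\le n^{-2}.
\]
\end{prop}

The first property bounds the total size of the estimates, and the second says that they are not too small along a typical posterior sample. This is enough for a random walk on the tree of prefixes to sample from $\mu_{\bY}$ (Lemma~\ref{lem:walk}).

To construct $\widehat L_v$, we multiply $\bY$ by $T$ adaptively chosen orthonormal vectors $z_1,\dots,z_T$. If the overlaps $\ip{\theta}{z_j}$ were known, the products could be turned into observations of $\theta$ in independent Gaussian noise, whose likelihood factorizes over coordinates. We therefore \emph{guess} each overlap to within $1/2$, and average the factorized likelihood over the guesses. For a correct guess, the true law and the factorized model differ by a change of measure that costs only $e^{O(T)}=n^{O(1)}$. All remaining calculations take place in the factorized model, and there are three of them.
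\begin{enumerate}[label=(\roman*)]
\item The correct guess lies in an explicit list of size $e^{O(T)}$.
\item Let $\theta^\perp$ and $m^\perp$ be the components of $\theta$ and of its final estimate orthogonal to all the $z_j$. Then $\|m^\perp\|^2=O(T)$, and $b^2\|\theta^\perp\|^2$ is bounded away from $1$ from below.
\item By (ii), the unexplored block of $\bY$ carries a nearly centered, subcritical spike. A second moment bound shows that ignoring this block costs $e^{O(T)}$.
\end{enumerate}

\subsection{Related sampling results and techniques}

For sufficiently large $\lambda$, Montanari and Wu \cite{MW23} sample the posterior in normalized Wasserstein distance. In the same regime, Paliy and Sohn \cite{PS26} sample it in total variation with $O(n\log n)$ Glauber updates from a spectral start, which is much faster than our algorithm. Glauber dynamics with strong side information is treated in \cite{BER26}. For the zero-field Sherrington--Kirkpatrick (SK) model at $\beta<1$, see \cite{EMS22,Cel24} for Wasserstein guarantees and \cite{LSS26,DHMR26} for total-variation guarantees.

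Several ingredients below have earlier sources. We follow \cite{Li26} in breaking the sign symmetry by fixing $O(\log n)$ coordinates. The walk on prefixes is that of Sinclair and Jerrum \cite{SJ89}; it was studied with average-case errors in \cite{RSS25}. The conditioning argument for adaptive matrix--vector products is Bolthausen's \cite{Bol14}, and likelihoods of such products appear in \cite{SER18}. Our iteration is a variant of incremental and orthogonal AMP \cite{Mon19,MW22}, and it follows the scalar recursion of \cite{DAM17}. For AMP with a growing number of iterations, see \cite{LW22}.

The second moment conditional on such an iteration is also due to Bolthausen \cite{Bol18}. Our subcriticality condition corresponds to the condition $\beta^2\E\operatorname{sech}^2(h+\beta\sqrt q\,\zeta)\le1$ of Brennecke and Yau \cite{BY21} for the SK model, and we evaluate the moment by the subgaussian method of \cite{PWBM18}. What we add is the enumeration of overlaps. It replaces the analysis of error propagation by a single change of measure, and it makes the conditional second moment accurate to a polynomial factor.

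\section{Overview of the algorithm}

Norms are Euclidean, $e_1,\dots,e_n$ is the standard basis, and $P^\perp=I-P$ for an orthogonal projection $P$. We fix $\lambda>1$ and take $n$ large in terms of $\lambda$. The algorithm is described in exact arithmetic, and Appendix~\ref{app:num} deals with rounding.

\subsection{Backtracking on prefixes}

Consider the tree whose root $o$ has all prefixes of length $k_0$ as children, and in which a prefix of length $k_0\le k<n$ has its two one-step extensions as children. The set of leaves is $\{-1,1\}^n$. Write $v\preceq v'$ if $v'$ equals or extends $v$. In this subsection $v,v'$ range over vertices other than $o$.

Given weights $w(v)>0$, assign weight $w(v)$ to the edge from $v$ to its parent. The walk leaves each vertex along an edge chosen with probability proportional to its weight. It depends only on ratios of weights.

\begin{algorithm}[ht]
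\caption{Backtracking with weights $w$ and integer parameter $M$}\label{alg:walk}
\begin{algorithmic}[1]
\State Set $\ell=2n^2M^2$.
\For{$n\ell M$ independent trials}
 \State Draw $t$ uniformly from $\{1,\dots,\ell\}$ and run the walk from $o$ for $t$ steps.
 \State If it has not returned to $o$ and it ends at a leaf, \Return that leaf.
\EndFor
\State \Return $(1,\dots,1)$.
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:walk}
Let $\mu$ be a positive probability measure on the leaves, and let $\mu(v)$ be the mass of the leaves extending $v$. Suppose that $w(x)=\mu(x)$ at every leaf and that $\sum_vw(v)\le M$. Call a leaf $x$ \emph{bad} if $w(v)<\mu(v)/M$ for some $v\preceq x$, and let $\varepsilon$ be the $\mu$-mass of the bad leaves. Then the output law of Algorithm~\ref{alg:walk} is within $2\varepsilon+2/n+e^{-n/2}$ of $\mu$ in total variation.
\end{lem}

\begin{proof}
Let $\deg$ denote weighted degree, so that $\deg(x)=\mu(x)$ at a leaf and $\deg(o)\le M$. Let $p(x)$ be the probability that the walk from $x$ hits $o$ within $\ell$ steps, and put $\bar p=\sum_x\mu(x)p(x)$. A path from $o$ to $x$ has $\deg(x)/\deg(o)$ times the probability of its reversal. Hence one trial returns $x$ with probability
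\begin{equation}\label{eq:trial}
 \frac{\mu(x)p(x)}{\ell\deg(o)} .
\end{equation}

Let $H(v)$ be the expected time to reach the parent of $v$ from $v$, and put $S(v)=\sum_{v'\succeq v}w(v')$. Conditioning on the first step gives $w(v)H(v)=\deg(v)+\sum_{v'}w(v')H(v')$, with the sum over the children of $v$. By induction from the leaves, $w(v)H(v)=\sum_{v'\succeq v}\deg(v')\le2S(v)$. If $x$ is not bad, the expected time to hit $o$ from $x$ is therefore at most $2M\sum_{v\preceq x}S(v)/\mu(v)$. The $\mu$-average of this bound is $2M\sum_vS(v)\le2nM^2$. Markov's inequality gives $1-\bar p\le\varepsilon+1/n$.

We may assume $\bar p\ge1/2$, since otherwise the claimed bound exceeds one. By \eqref{eq:trial}, each trial succeeds with probability at least $1/(2\ell M)$, so all trials fail with probability at most $e^{-n/2}$. Given success, the output has law $\mu p/\bar p\ge\mu p$, which is within $1-\bar p$ of $\mu$.
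\end{proof}

\subsection{Construction of the likelihood estimates}\label{ss:construction}

With $\zeta\sim\cN(0,1)$, let $F(s)=\E\tanh^2(s+\sqrt s\,\zeta)$. Lemma~\ref{lem:scalar} below provides a rational $\delta\in(0,1)$ such that
\begin{equation}\label{eq:delta}
 \lambda^2F(s)\ge(1+\delta)^2s\qquad\text{for }0\le s\le\lambda^2-1+\delta .
\end{equation}
Put $\rho=\lambda/\sqrt{\lambda^2+\delta}<1$. Choose integers $A,B,C$, depending only on $\lambda$, with
\[
 \rho^A\le\tfrac12,\qquad B\ge1600\lambda^6,\qquad C\ge\frac{25B^2}{\delta(1-\rho)^2},
\]
and set
\begin{equation}\label{eq:params}
 T=2A\lceil\log_2n\rceil,\qquad R=B\sqrt T,\qquad k_0=\lceil(8R/\delta)^2\rceil,\qquad M=3^{CT}.
\end{equation}
Thus $T<k_0$, $e^T\ge n^2$, and $(1+\delta/2)^{T/2}\ge\rho^{-T/2}\ge n$.

Fix a prefix $v$ of length $k$, with $k_0\le k<n$. For $h\in\bbR^n$, let $\pi_{v,h}(x)\propto\pi_v(x)e^{\ip hx}$. This is a product measure, with mean
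\[
 \mean(h)=(v_1,\dots,v_k,\tanh h_{k+1},\dots,\tanh h_n).
\]
A \emph{guess} is a vector $\eta\in\bbZ^T$. Given $\eta$, we define vectors $z_j,g_j,u_j,h_j,m_j$, scalars $c_j$ and matrices $P_j,D_j$ as follows. Start from $h_0=0$, $m_0=\mean(0)$ and $P_0=0$. For $j=1,\dots,T$, set
\begin{equation}\label{eq:iteration}
\begin{aligned}
 z_j&=\frac{P_{j-1}^\perp(m_{j-1}+e_j)}{\|P_{j-1}^\perp(m_{j-1}+e_j)\|},
 &\qquad P_j&=P_{j-1}+z_jz_j^\top,\\
 D_j&=P_j^\perp+\tfrac1{\sqrt2}z_jz_j^\top,
 &g_j&=D_j\bY z_j+P_{j-1}\xi_j,\\
 c_j&=\ip{m_{j-1}}{z_j}+\eta_j,
 &u_j&=(I-D_j)\textstyle\sum_{i\le j}c_iz_i,\\
 h_j&=h_{j-1}+bc_j(g_j+bc_ju_j),
 &m_j&=\mean(h_j).
\end{aligned}
\end{equation}
The number $c_j$ is our guess for $\ip\theta{z_j}$. The vector $g_j$ is the new part of $\bY z_j$, rescaled and padded so that its noise is standard Gaussian. The vector $u_j$ estimates the part of $\theta$ that $D_j$ removes.

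The only purpose of $e_j$ is to keep the denominator away from zero. Indeed, since $j\le T<k$, the vector $e_j-v_jv_ke_k$ is orthogonal to $m_{i-1}+e_i$ for every $i<j$, and it has inner product one with $m_{j-1}+e_j$. Hence
\begin{equation}\label{eq:denominator}
 \|P_{j-1}^\perp(m_{j-1}+e_j)\|\ge1/\sqrt2 .
\end{equation}

Our model for $g_j$, given $\theta=x$ and the past, is $\cN(bc_j(x-u_j),I)$. Its likelihood ratio is
\begin{equation}\label{eq:K}
 K_\eta(x)=\prod_{j=1}^T\exp\Big(bc_j\ip{x-u_j}{g_j}-\tfrac12b^2c_j^2\|x-u_j\|^2\Big).
\end{equation}
Since $\|x\|^2=n$, we have $K_\eta(x)=\kappa_\eta e^{\ip{h_T}x}$, where
\[
 \log\kappa_\eta=-\sum_j\Big(bc_j\ip{u_j}{g_j}+\tfrac12b^2c_j^2(n+\|u_j\|^2)\Big).
\]
Thus the average over $x$ is explicit:
\[
 \widehat L_{v,\eta}:=\sum_x\pi_v(x)K_\eta(x)=\kappa_\eta\prod_{i\le k}e^{v_ih_{T,i}}\prod_{i>k}\cosh h_{T,i}.
\]
Finally, define
\begin{equation}\label{eq:Lhat}
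 \widehat L_v=\frac1{|\cB|}\sum_{\eta\in\cB}\widehat L_{v,\eta},\qquad \cB=\{\eta\in\bbZ^T:\|\eta\|^2\le BT\}.
\end{equation}
We have $|\cB|\le e^{BT}(\sum_{l\in\bbZ}e^{-l^2})^T\le e^{(B+1)T}$. Depth-first search lists $\cB$ in polynomial time, so $\widehat L_v$ is computable in polynomial time.

\section{Analysis of the likelihood estimates}

This section proves Proposition~\ref{prop:main}. The prefix $v$ is fixed throughout, and all bounds are uniform in $v$. The objects in \eqref{eq:iteration} depend on $\eta$, which we omit from their notation.

\subsection{Scalar parameters and probabilistic inputs}

We use two textbook inequalities \cite[Lemma~2.2 and Theorem~5.5]{BLM13}. Say that $U$ has \emph{variance proxy} $a^2$ if $\E e^{r(U-\E U)}\le e^{r^2a^2/2}$ for all real $r$. In that case $\operatorname{Var}U\le a^2$, and each tail of $U-\E U$ beyond $t>0$ has probability at most $e^{-t^2/(2a^2)}$.
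\begin{itemize}
\item[(H)] A variable with values in an interval of length $2a$ has variance proxy $a^2$. Consequently, $\ip y\sigma$ has variance proxy $\|y\|^2$ whenever $\sigma\in\{-1,1\}^n$ has independent coordinates.
\item[(G)] An $a$-Lipschitz function of a standard Gaussian vector has variance proxy $a^2$.
\end{itemize}
The following facts about $F$ are standard, and we include their proof.

\begin{lem}\label{lem:scalar}
Let $\sigma$ be a uniform sign, $W$ an independent Brownian motion, and $N_s=\tanh(s\sigma+W_s)$. For $0\le s\le s'$,
\begin{equation}\label{eq:Fincrement}
 \E N_s^2=F(s),\qquad \E(N_{s'}-N_s)^2=F(s')-F(s)\le\frac{s'-s}{1+s},
\end{equation}
and the expectations are unchanged by conditioning on $\sigma$. Moreover, \eqref{eq:delta} holds for all sufficiently small $\delta>0$.
\end{lem}

\begin{proof}
By symmetry, conditioning on $\sigma$ has no effect and $\E N_s^2=F(s)$. By Bayes' rule, $N_s$ is the conditional mean of $\sigma$ given $(r\sigma+W_r)_{r\le s}$. So $N$ is a martingale, which gives the second equality. By It\^o's formula its quadratic variation is $\int(1-N_s^2)^2\,ds$, and hence $F'(s)=\E(1-N_s^2)^2$. For $s>0$ the variable $N_s^2$ is not constant, so
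\[
 (1-F)^2<F'\le1-F .
\]
The first inequality says that $(1/(1-F))'>1$. Hence $1-F(s)<1/(1+s)$ for $s>0$, and the second inequality then gives \eqref{eq:Fincrement}. Also $F(s)/s>1/(1+s)$ for $s>0$, and $F(s)/s\to1$ as $s\to0$. The continuous function $\lambda^2F(s)/s$ therefore exceeds one on $[0,\lambda^2-1]$, and compactness gives \eqref{eq:delta}.
\end{proof}

\subsection{Gaussian conditioning and a change of measure}

Fix $\eta\in\bbZ^T$ and let $\cF_j=\sigma(g_1,\dots,g_j)$. Then $z_j,P_j,D_j,c_j,u_j$ are $\cF_{j-1}$-measurable, and $h_j,m_j$ are $\cF_j$-measurable. Write $x^\perp=P_T^\perp x$.

\begin{lem}\label{lem:conditioning}
Under $\bbP_0$, the vectors $g_1,\dots,g_T$ are independent and standard Gaussian. Moreover $L_x=L_x^\parallel L_x^\perp$, where
\[
\begin{aligned}
 L_x^\parallel&=\prod_{j=1}^T\exp\Big(b\ip x{z_j}\ip{D_jx}{g_j}-\tfrac12b^2\ip x{z_j}^2\|D_jx\|^2\Big),\\
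 L_x^\perp&=\exp\Big(\tfrac b2\ip{x^\perp}{\bY x^\perp}-\tfrac{b^2}4\|x^\perp\|^4\Big),
\end{aligned}
\]
and for all $x,y\in\{-1,1\}^n$,
\begin{equation}\label{eq:residual}
 \E_0[L_x^\perp\mid\cF_T]=1,\qquad \E_0[L_x^\perp L_y^\perp\mid\cF_T]=\exp\big(\tfrac12b^2\ip{x^\perp}{y^\perp}^2\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose inductively that, given $\cF_{j-1}$, the compression $P_{j-1}^\perp\bY P_{j-1}^\perp$ is a GOE matrix on the range $V$ of $P_{j-1}^\perp$, the vectors $\xi_j,\dots,\xi_T$ are standard Gaussian, and all of these are independent. Take an orthonormal basis of $V$ that starts with $z_j$. In this basis $D_j\bY z_j$ is the first column of the compression, with its diagonal entry divided by $\sqrt2$. It is therefore standard Gaussian on $V$ and independent of the remaining block $P_j^\perp\bY P_j^\perp$. Adding $P_{j-1}\xi_j$ gives a standard Gaussian on $\bbR^n$, which completes the induction.

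In particular, given $\cF_T$, the variables $\ip{x^\perp}{\bY x^\perp}$ are centered and jointly Gaussian, with covariance $2\ip{x^\perp}{y^\perp}^2$. This gives \eqref{eq:residual}.

For the factorization, put $x^{(j)}=P_j^\perp x$, so that $x^{(j-1)}=x^{(j)}+\ip x{z_j}z_j$. Using $D_j^2=P_j^\perp+\frac12z_jz_j^\top$ and $D_jP_{j-1}=0$, we obtain
\[
\begin{aligned}
 \ip{x^{(j-1)}}{\bY x^{(j-1)}}-\ip{x^{(j)}}{\bY x^{(j)}}&=2\ip x{z_j}\ip{D_jx}{g_j},\\
 \|x^{(j-1)}\|^4-\|x^{(j)}\|^4&=2\ip x{z_j}^2\|D_jx\|^2 .
\end{aligned}
\]
Summing over $j$ proves $L_x=L_x^\parallel L_x^\perp$.
\end{proof}

Let $\bbQ_\eta$ be the measure on pairs $(\theta,\omega)$ with density $K_\eta(\theta)$ relative to $\pi_v\otimes\bbP_0$. By Lemma~\ref{lem:conditioning}, the $j$th factor in \eqref{eq:K} has $\bbP_0$-mean one given $\cF_{j-1}$. So $\bbQ_\eta$ is a probability measure, under which $\theta\sim\pi_v$ and $\omega$ has density $\widehat L_{v,\eta}$. In particular,
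\begin{equation}\label{eq:meanone}
 \E_0\widehat L_v=1 .
\end{equation}
We write $\E_\eta$ for expectation under $\bbQ_\eta$ and $\E_v$ for expectation under $\bbP_v$. The form of \eqref{eq:K} gives three properties of $\bbQ_\eta$.
\begin{enumerate}[label=(Q\arabic*)]
\item Given $\theta$ and $\cF_{j-1}$, the vector $\widetilde g_j=g_j-bc_j(\theta-u_j)$ is standard Gaussian. Also
\[
 h_j-h_{j-1}=b^2c_j^2\,\theta+bc_j\widetilde g_j .
\]
\item Given $\cF_j$, the law of $\theta$ is $\pi_{v,h_j}$. In particular, $m_j=\E_\eta[\theta\mid\cF_j]$.
\item Given $\cF_T$, the law of $\omega$ is the same as under $\bbP_0$.
\end{enumerate}

Let $E_\eta$ be the event that the guess is correct:
\[
 E_\eta=\big\{|\ip\theta{z_j}-c_j|\le\tfrac12\text{ for all }j\le T\big\}.
\]
These events cover the sample space as $\eta$ ranges over $\bbZ^T$. Indeed, $m_{j-1}$ and $z_j$ depend on $\eta$ only through $\eta_1,\dots,\eta_{j-1}$, so we can successively take $\eta_j$ to be an integer nearest to $\ip{\theta-m_{j-1}}{z_j}$.

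Put $a_j=(c_1^2+\dots+c_j^2)^{1/2}$ and $\tau_j=b^2a_j^2$, with $\tau_0=0$. On $E_\eta$,
\begin{equation}\label{eq:onE}
 \big|a_j-\|P_j\theta\|\big|\le\Big\|P_j\theta-\sum_{i\le j}c_iz_i\Big\|\le\frac{\sqrt T}2,
 \qquad\text{and hence}\qquad\tau_T\le2\lambda^2 .
\end{equation}

\begin{lem}\label{lem:change}
For every $[0,1]$-valued function $f$ of $(\theta,g_1,\dots,g_T)$,
\[
 \E_v[f\one_{E_\eta}]\le e^{\lambda^2T}\,\E_\eta[f\one_{E_\eta}]^{1/2}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:conditioning}, the law of $(\theta,g_1,\dots,g_T)$ under $\bbP_v$ has density
\[
 \Lambda=\frac{L_\theta^\parallel}{K_\eta(\theta)}=\exp\sum_j\Big(\ip{\Delta_j}{\widetilde g_j}-\tfrac12\|\Delta_j\|^2\Big)
\]
relative to its law under $\bbQ_\eta$, where $\Delta_j=b\ip\theta{z_j}D_j\theta-bc_j(\theta-u_j)$. Since $I-D_j=(I-D_j)P_j$,
\[
 \Delta_j=b\big(\ip\theta{z_j}-c_j\big)D_j\theta-bc_j(I-D_j)\Big(P_j\theta-\sum_{i\le j}c_iz_i\Big).
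\]
On $E_\eta$, \eqref{eq:onE} gives $\|\Delta_j\|\le\frac12(\lambda+b|c_j|\sqrt T)$, so $\sum_j\|\Delta_j\|^2\le\frac12(\lambda^2+\tau_T)T\le2\lambda^2T$. By (Q1), the variable $\Lambda^2\exp(-\sum_j\|\Delta_j\|^2)$ has $\bbQ_\eta$-mean one. Thus $\E_\eta[\Lambda^2\one_{E_\eta}]\le e^{2\lambda^2T}$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{The correct guess is in the list}

\begin{lem}\label{lem:list}
We have $\sum_{\eta\notin\cB}\bbP_v(E_\eta)\le e^{-2T}$.
\end{lem}

\begin{proof}
Fix $\eta$ and work under $\bbQ_\eta$. Let $y_j=\sum_{i\le j}\eta_iz_i$, which is $\cF_{j-1}$-measurable and has norm at most $\|\eta\|$. Summation by parts gives
\[
 \Phi:=\sum_j\eta_j\ip{\theta-m_{j-1}}{z_j}=\sum_j\ip{y_j}{m_j-m_{j-1}}+\ip{y_T}{\theta-m_T}.
\]
On $E_\eta$ we have $\Phi\ge\sum_j(\eta_j^2-|\eta_j|/2)\ge\|\eta\|^2/2$, because the $\eta_j$ are integers.

Put $t_j=b^2c_j^2$. By (Q1) and (Q2), given $\cF_{j-1}$ the coordinates of $m_j-m_{j-1}$ are independent and centered. They vanish for $i\le k$, and for $i>k$,
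\[
 m_{j,i}=\tanh(h_{j-1,i}+t_j\theta_i+bc_j\widetilde g_{j,i}).
\]
This is $\sqrt{t_j}$-Lipschitz in $\widetilde g_{j,i}$, and it changes by at most $2t_j$ when $\theta_i$ is flipped. Applying (G) given $\theta_i$, and then (H), shows that it has variance proxy $t_j+t_j^2$. Likewise, given $\cF_T$, the last term of $\Phi$ is centered with variance proxy $\|\eta\|^2$. Successive conditioning gives, for every $r>0$,
\[
 \E_\eta\exp\Big(r\Phi-\tfrac12r^2\|\eta\|^2\Big(1+\sum_j(t_j+t_j^2)\Big)\Big)\le1 .
\]
On $E_\eta$, the innermost bracket is at most $1+\tau_T+\tau_T^2\le7\lambda^4$. Taking $r=1/(14\lambda^4)$ yields $\bbQ_\eta(E_\eta)\le\exp(-\|\eta\|^2/(56\lambda^4))$.

By Lemma~\ref{lem:change}, $\bbP_v(E_\eta)\le e^{\lambda^2T-2\gamma\|\eta\|^2}$ with $\gamma=1/(224\lambda^4)$. We have $\gamma B\ge7\lambda^2$ and $\sum_{l\in\bbZ}e^{-\gamma l^2}\le1+\sqrt{\pi/\gamma}\le e^{4\lambda^2}$. Therefore
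\[
 \sum_{\eta\notin\cB}\bbP_v(E_\eta)\le e^{\lambda^2T-\gamma BT}\Big(\sum_{l\in\bbZ}e^{-\gamma l^2}\Big)^T\le e^{-2T}.\qedhere
\]
\end{proof}

\subsection{Convergence of the iteration}

Define the event
\[
 G_\eta=\Big\{b^2\|\theta^\perp\|^2\le1-\frac\delta2,\quad\|m_T^\perp\|\le\frac{4R}{1-\rho}\Big\}.
\]
Like $E_\eta$, it depends only on $(\theta,g_1,\dots,g_T)$.

\begin{lem}\label{lem:converge}
We have $\sum_{\eta\in\cB}\bbP_v(E_\eta\setminus G_\eta)\le e^{-2T}$.
\end{lem}

\begin{proof}
Fix $\eta\in\cB$, and note that $\|\eta\|\le R$. We will show that $\bbQ_\eta(E_\eta\setminus G_\eta)\le e^{-6BT}$. Lemma~\ref{lem:change} and $|\cB|\le e^{(B+1)T}$ then give the claim.

\textbf{Step 1: Concentration.} Let $X_s=s\theta+W_s$, where $W$ is a standard Brownian motion in $\bbR^n$ independent of $\theta$. We can realize the $\bbQ_\eta$-law of $(\theta,g_1,\dots,g_T)$ so that $h_j=X_{\tau_j}$ for all $j$. Indeed, $\tau_j$ is determined by $g_1,\dots,g_{j-1}$, so we may take $\widetilde g_j=(W_{\tau_j}-W_{\tau_{j-1}})/(bc_j)$, or an independent standard Gaussian if $c_j=0$. The strong Markov property gives (Q1).

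We claim that, outside an event of probability $e^{-6BT}$, the following hold for all $0\le s\le s'\le2\lambda^2$ and $0\le j<T$:
\begin{align}
 \|\mean(X_s)\|&\ge\sqrt{nF(s)}-R,\label{eq:c1}\\
 \|\mean(X_{s'})-\mean(X_s)\|&\le\sqrt{n(F(s')-F(s))}+R,\label{eq:c2}\\
 \ip\theta{m_j}&\ge\|m_j\|^2-R\|m_j\|.\label{eq:c3}
\end{align}
By (Q2) and (H), \eqref{eq:c3} fails for some $j$ with probability at most $Te^{-R^2/2}$.

For fixed $s,s'$ and $\theta$, the left sides of \eqref{eq:c1} and \eqref{eq:c2} are $\sqrt8\lambda$-Lipschitz functions of a standard Gaussian vector. By Lemma~\ref{lem:scalar}, their second moments are $k+(n-k)F(s)\ge nF(s)$ and $(n-k)(F(s')-F(s))$. By (G), each is within $R/2+\sqrt8\lambda$ of its root mean square, except with probability $2e^{-R^2/(64\lambda^2)}\le2e^{-25BT}$. Take a union bound over the $O(n^4)$ pairs $s,s'$ in the grid $n^{-2}\bbZ$.

By the reflection principle, no coordinate of $W$ moves by more than $n^{-1/2}$ from the start of any grid interval to a point inside it, except with probability $O(n^3e^{-n/2})$. Rounding $s,s'$ down to the grid then changes both sides of \eqref{eq:c1} and \eqref{eq:c2} by $O(1)$. Since $R\to\infty$, the claim follows.

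From now on assume $E_\eta$ and \eqref{eq:c1}--\eqref{eq:c3}, and recall that $\tau_T\le2\lambda^2$. We deduce $G_\eta$.

\textbf{Step 2: Growth.} The vector $m_j+e_{j+1}$ lies in the range of $P_{j+1}$. By \eqref{eq:c3},
\[
 \|P_{j+1}\theta\|\,(\|m_j\|+1)\ge\ip\theta{m_j+e_{j+1}}\ge(\|m_j\|+1)(\|m_j\|-R-1).
\]
Together with \eqref{eq:onE}, this gives $a_{j+1}\ge\|m_j\|-2R$. In particular, $a_j\ge a_1\ge\sqrt{k_0}-2R\ge6R/\delta$ for $j\ge1$. If $1\le j<T$ and $\tau_j\le\lambda^2-1+\delta$, then \eqref{eq:c1} and \eqref{eq:delta} give
\[
 a_{j+1}\ge\sqrt{nF(\tau_j)}-3R\ge(1+\delta)a_j-3R\ge(1+\delta/2)a_j .
\]
This cannot hold for every $j\le T/2$, because $(1+\delta/2)^{T/2}\ge n$ and $a_T\le\sqrt{2n}$. Since $\tau_j$ is nondecreasing,
\begin{equation}\label{eq:grown}
 \tau_j>\lambda^2-1+\delta\qquad\text{for all }j\ge T/2 .
\end{equation}
By \eqref{eq:onE}, it follows that
\[
 b^2\|\theta^\perp\|^2=\lambda^2-b^2\|P_T\theta\|^2\le\lambda^2-\tau_T+O\big(\sqrt{T/n}\big)\le1-\delta/2 .
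\]

\textbf{Step 3: Contraction.} Let $d_j=\|P_j^\perp m_j\|$, and take $j>T/2$. By \eqref{eq:Fincrement} and \eqref{eq:grown},
\[
 n\big(F(\tau_j)-F(\tau_{j-1})\big)\le\frac{\lambda^2c_j^2}{1+\tau_{j-1}}\le\rho^2c_j^2 .
\]
We also have $\|P_j^\perp m_{j-1}\|=\|P_j^\perp e_j\|\le1$ and $|c_j|\le d_{j-1}+|\eta_j|\le d_{j-1}+R$. So \eqref{eq:c2} gives
\[
 d_j\le\|m_j-m_{j-1}\|+1\le\rho|c_j|+R+1\le\rho d_{j-1}+3R .
\]
Iterating, $\|m_T^\perp\|=d_T\le\rho^{T/2}\sqrt n+3R/(1-\rho)\le4R/(1-\rho)$.
\end{proof}

\subsection{The conditional second moment}

\begin{lem}\label{lem:second}
For every guess $\eta$ and every event $\cA$ determined by $\omega$,
\[
 \bbP_v(\cA\cap E_\eta\cap G_\eta)\le e^{\lambda^2T}\big(e^{(C-8B)T}\,\bbQ_\eta(\cA)\big)^{1/4}.
\]
\end{lem}

\begin{proof}
Write $\one_G(x)$ for the indicator of $G_\eta$ with $x$ in place of $\theta$. Define
\[
 f(x)=\one_G(x)\,\E_0[L_x^\perp\one_{\cA}\mid\cF_T],\qquad \bar L=\sum_x\pi_{v,h_T}(x)\one_G(x)L_x^\perp .
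\]
By Lemma~\ref{lem:conditioning}, $0\le f\le1$ and $\bbP_v(\cA\cap E_\eta\cap G_\eta)=\E_v[f(\theta)\one_{E_\eta}]$. By Lemma~\ref{lem:change}, this is at most $e^{\lambda^2T}\E_\eta[f(\theta)]^{1/2}$. By (Q2), (Q3) and Cauchy--Schwarz,
\[
 \E_\eta f(\theta)=\E_\eta[\bar L\one_{\cA}]\le\big(\E_\eta[\bar L^2]\,\bbQ_\eta(\cA)\big)^{1/2}.
\]
It remains to bound $\E_\eta\bar L^2$. By (Q3) and \eqref{eq:residual},
\[
 \E_\eta[\bar L^2\mid\cF_T]\le\sum_x\pi_{v,h_T}(x)\one_G(x)\sum_y\pi_{v,h_T}(y)\exp\big(\tfrac12b^2\ip{x^\perp}y^2\big).
\]
Fix $x$ with $\one_G(x)=1$, and let $U=b\ip{x^\perp}y$ with $y\sim\pi_{v,h_T}$. Its mean $\bar U=b\ip{x^\perp}{m_T^\perp}$ satisfies $|\bar U|\le4R/(1-\rho)$. By (H), it has variance proxy $b^2\|x^\perp\|^2\le1-\delta/2$. With an independent $\zeta\sim\cN(0,1)$, the inner sum is therefore
\[
 \E e^{U^2/2}=\E e^{\zeta U}\le\E e^{\zeta\bar U+(1-\delta/2)\zeta^2/2}=\sqrt{2/\delta}\;e^{\bar U^2/\delta}\le\exp\Big(\frac{17B^2T}{\delta(1-\rho)^2}\Big).
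\]
By the choice of $C$, this is at most $e^{(C-8B)T}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Computability was shown in Section~\ref{ss:construction}, and $\E_0\widehat L_v=1$ is \eqref{eq:meanone}. Let $\cA=\{\widehat L_v<L_v/M\}$. Then
\[
 \frac1{|\cB|}\sum_{\eta\in\cB}\bbQ_\eta(\cA)=\E_0[\widehat L_v\one_{\cA}]\le\frac{\E_0L_v}M\le e^{-CT}.
\]
Lemma~\ref{lem:second} and Jensen's inequality give
\[
 \sum_{\eta\in\cB}\bbP_v(\cA\cap E_\eta\cap G_\eta)\le|\cB|\,e^{\lambda^2T-2BT}\le e^{-2T}.
\]
The events $E_\eta$ cover the sample space. Adding the bounds of Lemmas~\ref{lem:list} and~\ref{lem:converge}, we obtain $\bbP_v(\cA)\le3e^{-2T}\le n^{-2}$.
\end{proof}

\section{Completion of the proof}

At a leaf $x$ we use the exact likelihood, setting $\widehat L_x=L_x$.

\begin{algorithm}[ht]
\caption{Posterior sampling from $(\bY,\lambda)$}\label{alg:main}
\begin{algorithmic}[1]
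\State Compute the parameters in \eqref{eq:params}. If $k_0\ge n$, sample $\mu_{\bY}$ by enumeration and stop.
\State Draw $\xi_1,\dots,\xi_T$ once, and use them for every prefix and every guess.
\State Run Algorithm~\ref{alg:walk} with parameter $M$ and weights $2^{-|v|}\widehat L_v$, evaluating \eqref{eq:Lhat} when needed.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The walk makes polynomially many steps, and each step evaluates at most $2^{k_0}+3=n^{O_\lambda(1)}$ weights. Hence the running time is polynomial.

Rescaling the weights does not change the walk, so we may analyze it with $w(v)=2^{-|v|}\widehat L_v/L$. By \eqref{eq:prefixmass}, $w(x)=\mu_{\bY}(x)$ at the leaves. Under $\bbP$ the data have density $L$ relative to $\bbP_0$, so
\[
 \E\sum_vw(v)=\sum_v2^{-|v|}\,\E_0\widehat L_v\le n .
\]
Thus $\sum_vw(v)\le M$ except with probability $n/M\le1/n$.

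Next let $\varepsilon$ be the posterior mass of the bad leaves, as in Lemma~\ref{lem:walk}. By \eqref{eq:prefixmass}, the inequality $w(v)<\mu_{\bY}(v)/M$ is equivalent to $\widehat L_v<L_v/M$. Given $\omega$, the vector $\theta$ has law $\mu_{\bY}$. Proposition~\ref{prop:main} therefore gives
\[
 \E\varepsilon=\bbP(\theta\text{ is bad})\le\sum_{k_0\le|v|<n}2^{-|v|}\,\bbP_v\big(\widehat L_v<L_v/M\big)\le\frac1n .
\]
By Lemma~\ref{lem:walk}, the expected distance between $\mu_{\bY}$ and the output law given $\omega$ is at most $5/n+e^{-n/2}$. By convexity of total variation, the same bound holds for $\widehat\mu(\cdot\mid\bY)$, which is the average of that law over $\xi_1,\dots,\xi_T$. Appendix~\ref{app:num} shows that finite precision adds an exponentially small error.
\end{proof}

\appendix

\section{Numerical implementation}\label{app:num}

We access $\bY$ and $\lambda$ through dyadic approximations, as in \cite{Li26}.

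\emph{Parameters.} The function $F(s)/s=\int_0^1F'(us)\,du$ can be approximated uniformly on compact intervals by quadrature. By the proof of Lemma~\ref{lem:scalar}, the inequality $\lambda^2F(s)/s>(1+\delta)^2$ holds strictly on $[0,\lambda^2-1+\delta]$ for all small $\delta$. Testing $\delta=\frac12,\frac14,\dots$ with increasing accuracy therefore finds a valid $\delta$, in time depending only on $\lambda$. The integers $A,B,C$ only have to satisfy explicit inequalities.

\emph{Weights.} Except with exponentially small probability, all entries of $\omega$ are at most $n$ in absolute value. The algorithm stops with an arbitrary output if an approximated entry exceeds $n+1$. Otherwise, $\|m_j\|\le\sqrt n$ and $|c_j|\le\sqrt n+R$ imply that all quantities in \eqref{eq:iteration}, and $\log\kappa_\eta$, are polynomially bounded, for every prefix and every $\eta\in\cB$.

One round of \eqref{eq:iteration} consists of polynomial operations, $\tanh$, and one normalization, whose denominator is bounded below by \eqref{eq:denominator}. So each round is $n^{O(1)}$-Lipschitz in its inputs within an inverse-polynomial neighborhood of the exact values. Working with $n^2$ binary places gives an accumulated error of at most $n^{O(T)}2^{-n^2}$. We store logarithms of the weights. They are obtained through $\log\cosh$ and $(r_i)\mapsto\log\sum_ie^{r_i}$, and the transition probabilities through $(r_i)\mapsto(e^{r_i}/\sum_le^{r_l})$. These maps are Lipschitz in the maximum norm. Hence every transition probability is computed to within $2^{-n}$ in polynomially many bit operations.

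\emph{Random choices.} By inverting the normal distribution function, $O(n^2)$ random bits per entry give the required digits of an exactly Gaussian $\xi_j$, on the event that its entries are at most $n$ in absolute value. Every other random choice has polynomially many outcomes, and can be made to within $n^{O_\lambda(1)}2^{-n}$ in total variation with $O(n)$ random bits. Coupling the implemented and exact algorithms step by step, their outputs differ with probability at most $n^{O_\lambda(1)}2^{-n}$.

\begin{thebibliography}{PWBM18}

\bibitem[BER26]{BER26} A.~S. Bandeira, A.~El Alaoui, and A.~R\"odder. Mixing of Glauber dynamics on high overlap Gibbs measures. arXiv:2607.06813, 2026.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Bol14]{Bol14} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.

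\bibitem[Bol18]{Bol18} E.~Bolthausen. A Morita type proof of the replica-symmetric formula for SK. arXiv:1809.07972, 2018.

\bibitem[BY21]{BY21} C.~Brennecke and H.-T. Yau. The replica symmetric formula for the SK model revisited. arXiv:2109.07354, 2021.

\bibitem[Cel24]{Cel24} M.~Celentano. Sudakov--Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. \emph{Ann. Probab.} 52, 2024.

\bibitem[CFM23]{CFM23} M.~Celentano, Z.~Fan, and S.~Mei. Local convexity of the TAP free energy and AMP convergence for $\bbZ_2$-synchronization. \emph{Ann. Statist.} 51, 2023.

\bibitem[DAM17]{DAM17} Y.~Deshpande, E.~Abbe, and A.~Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference} 6, 2017.

\bibitem[DHMR26]{DHMR26} H.~Du, B.~Huang, S.~Mohanty, and A.~Rajaraman. Sampling from the Sherrington--Kirkpatrick model up to criticality. arXiv:2610.17717, 2026.

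\bibitem[EKJ17]{EKJ17} A.~El Alaoui, F.~Krzakala, and M.~I. Jordan. Finite size corrections and likelihood ratio fluctuations in the spiked Wigner model. arXiv:1710.02903, 2017.

\bibitem[EMS22]{EMS22} A.~El Alaoui, A.~Montanari, and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. arXiv:2203.05093, 2022.

\bibitem[Li26]{Li26} Z.~Li. Efficient posterior sampling for $\bbZ_2$ synchronization. arXiv:2610.08199, 2026. Also listed as \emph{Sampling in the replica symmetric regime: From $\bbZ_2$ synchronization to Sherrington--Kirkpatrick model}; our comparisons refer to the version with the first title.

\bibitem[LSS26]{LSS26} H.~Lee, J.~S. Sandhu, and J.~Shi. Potential Hessian ascent IV: Sampling the Sherrington--Kirkpatrick model at $\beta<1$. arXiv:2609.30590, 2026.

\bibitem[LW22]{LW22} G.~Li and Y.~Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313, 2022.

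\bibitem[Mon19]{Mon19} A.~Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. In \emph{FOCS}, 2019.

\bibitem[MW22]{MW22} A.~Montanari and Y.~Wu. Statistically optimal first order algorithms: A proof via orthogonalization. arXiv:2201.05101, 2022.

\bibitem[MW23]{MW23} A.~Montanari and Y.~Wu. Posterior sampling in high dimension via diffusion processes. arXiv:2304.11449, 2023.

\bibitem[PS26]{PS26} V.~Paliy and Y.~Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777, 2026.

\bibitem[PWBM18]{PWBM18} A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra. Optimality and sub-optimality of PCA I: Spiked random matrix models. \emph{Ann. Statist.} 46, 2018.

\bibitem[RSS+25]{RSS25} D.~Rohatgi, A.~Shetty, D.~Saless, Y.~Li, A.~Moitra, A.~Risteski, and D.~J. Foster. Taming imperfect process verifiers: A sampling perspective on backtracking. arXiv:2510.03149, 2025.

\bibitem[SER18]{SER18} M.~Simchowitz, A.~El Alaoui, and B.~Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. In \emph{STOC}, 2018.

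\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82, 1989.

\end{thebibliography}

\end{document}
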